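# The local h-polynomial of the edgewise subdivision by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis expressed the local $h$-polynomial of the $r$-fold edgewise subdivision of a simplex as $E_r\big((x+\dots+x^{r-1})^n\big)$ and as the ascent enumerator of certain Smirnov words. We derive both formulas from the definitions in under a page, using only division with remainder and geometric series. We also give short proofs of the other two results of his paper. The $\gamma$-expansion follows from one recursion. The example with non-real roots is replaced by an explicit one, which lowers the dimension from seven to five.

## 1. Statements and prior work

Fix integers $n,r\ge1$. Let $V=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$. For $a\in\mathbb Z^n$ put
$$|a|=a_1+\dots+a_n,\qquad \iota(a)=(a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_n).$$
For $F\subseteq V$, let $\mathbb N^F$ be the set of vectors in $\mathbb N^n$ that vanish outside $F$.

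The *$r$-fold edgewise subdivision* $\Gamma=\operatorname{esd}_r(2^V)$ has as vertices the vectors $u\in\mathbb N^n$ with $|u|=r$. A set of vertices is a face if, for any two of its members $u,v$, one of $\iota(u)-\iota(v)$ and $\iota(v)-\iota(u)$ lies in $\{0,1\}^n$. The *restriction* $\Gamma_F$ consists of the faces contained in $\mathbb N^F$.

For any triangulation of the simplex $2^V$, the $h$-polynomials of the restrictions and Stanley's *local $h$-polynomial* [14] are
$$h(\Gamma_F,x)=\sum_{G\in\Gamma_F}x^{|G|}(1-x)^{|F|-|G|},\qquad
\ell_V(\Gamma,x)=\sum_{F\subseteq V}(-1)^{n-|F|}h(\Gamma_F,x).\tag{1}$$

A *Smirnov word* is a word with no two adjacent letters equal. Let $\mathcal S(n,r)$ be the set of Smirnov words $w=(w_0,\dots,w_n)$ on $\{0,\dots,r-1\}$ with $w_0=w_n=0$. Let $\operatorname{asc}(w)$ count the indices $i$ with $w_{i-1}<w_i$, and let $\operatorname{des}(w)$ count those with $w_{i-1}>w_i$. The linear operator $E_r$ sends $x^k$ to $x^{k/r}$ if $r$ divides $k$, and to $0$ otherwise.

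The main theorem is the following.

**Theorem 1** (Athanasiadis [1, Theorem 1.1]). *For all $n,r\ge1$,*
$$\ell_V(\operatorname{esd}_r(2^V),x)=E_r\big((x+x^2+\dots+x^{r-1})^n\big)=\sum_{w\in\mathcal S(n,r)}x^{\operatorname{asc}(w)}.$$

An index $k$ is a *double ascent* of $w$ if $w_{k-1}<w_k<w_{k+1}$, and a *double descent* if $w_{k-1}>w_k>w_{k+1}$. Call $w$ *good* if every double ascent $k$ has a *partner*: a double descent $l>k$ with $w_l=w_k$ and $w_j\ge w_k$ for all $k<j<l$.

**Theorem 2** (Athanasiadis [1, Corollary 1.2]). *Let $\xi_{n,r,i}$ be the number of good words in $\mathcal S(n,r)$ with $i$ ascents. Then*
$$\ell_V(\operatorname{esd}_r(2^V),x)=\sum_{i=0}^{\lfloor n/2\rfloor}\xi_{n,r,i}\,x^i(1+x)^{n-2i}.$$
*In particular, the value at $x=-1$ is $(-1)^{n/2}\xi_{n,r,n/2}$ for even $n$, and $0$ for odd $n$.*

A complex is *flag* if every clique of its graph is a face. Theorem 1.3 of [1] says that some flag triangulation of the $7$-simplex has a local $h$-polynomial that is not real-rooted. This is the case $n=8$ of the next result.

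**Theorem 3.** *For every $n\ge6$, the $(n-1)$-simplex has a flag triangulation with $2n-1$ vertices and local $h$-polynomial*
$$x(1+x)^{n-6}(1+5x+9x^2+5x^3+x^4).$$
*The quartic factor has no real root.*

### Known proofs

The proof of Theorem 1 in [1] has two external inputs. The first is a formula for $h(\Gamma,x)$, obtained from results of Brun and Römer [6] and Brenti and Welker [5] on initial ideals and Hilbert series of Veronese algebras. The second is an identity of Savage and Schuster [13] for ascents of words, derived in Ehrhart theory. Each equality then has its own inclusion–exclusion argument.

A second proof can be assembled from later work. Gustafsson and Solus [9] compute the box polynomials of lecture hall simplices as ascent enumerators, using a bijection of Liu and Stanley [12]. To reach Theorem 1, one also needs that $\Gamma$ is a unimodular triangulation of such a simplex, and that the local $h$-polynomial of a unimodular triangulation equals the box polynomial [4, 11, 14]. The ordinary $h$-polynomial can also be computed from the shelling of Jojić and Papaz [10].

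In [1], Theorem 2 is proved by a variant of valley hopping, with one verification left to the reader. The $7$-dimensional example uses Gal's counterexample for flag spheres [8], a Schlegel diagram, a relative barycentric subdivision and a formula for stellar subdivisions.

### What is new

Theorems 1 and 2 are Athanasiadis's, and the contribution here is their proofs. None of the three proofs below invokes a result from the literature.

The proof of Theorem 1 makes two simplifications.

* It counts multisets of vertices one coordinate at a time, directly from the definition of a face. This needs no description of the facets, no shelling, no unimodularity, no Ehrhart theory and no commutative algebra.
* It introduces words only after the alternating sum has been evaluated. The second equality is then a telescoping sum, which replaces both the Savage–Schuster identity and the second inclusion–exclusion.

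The elementary devices have precedents. The splitting of an integer in Step 1 is Hermite's identity. It also underlies Sturmfels's sorting [15, Chapter 14] and the color schemes of Edelsbrunner and Grayson [7]. The remainder vectors of Step 2 correspond to the box points of Ehrhart theory, and Step 3 is a form of the remainder map of [12, 9].

For Theorem 2 we use the classical device of cutting a word at its smallest letter. Theorem 3 is, to my knowledge, new.

## 2. Proof of Theorem 1

A *multiface* is a finite multiset of vertices of $\Gamma$ whose underlying set is a face.

**Step 1. Each $a\in\mathbb N^n$ with $|a|=rm$, $m\in\mathbb N$, is the sum of exactly one multiface.**

Such a multiface must have $m$ elements, counted with multiplicity. The case $m=0$ is trivial, so let $m\ge1$. By the definition of $\Gamma$, a multiset of $m$ vertices is a multiface exactly when it can be listed as $u^0,\dots,u^{m-1}$ so that, coordinatewise,
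$$\iota(u^0)\le\iota(u^1)\le\dots\le\iota(u^{m-1})\le\iota(u^0)+(1,\dots,1).\tag{2}$$

By division with remainder, an integer $t$ is a sum of integers $t_0\le\dots\le t_{m-1}\le t_0+1$ in exactly one way, namely with $t_j=\lfloor (t+j)/m\rfloor$. Apply this to each coordinate of $\iota(a)$. Since $\iota$ is an additive bijection of $\mathbb Z^n$, exactly one list of vectors $u^j\in\mathbb Z^n$ satisfies (2) and has sum $a$. It is given by
$$\iota(u^j)_i=\left\lfloor\frac{\iota(a)_i+j}{m}\right\rfloor .$$
The coordinates of $\iota(a)$ are nonnegative, weakly increase, and end at $rm$. So those of $\iota(u^j)$ are nonnegative, weakly increase, and end at $r$. Thus each $u^j$ is a vertex, as required.

**Step 2. The first equality.**

Let $C$ be the set of $c\in\{0,\dots,r-1\}^n$ with $|c|$ divisible by $r$. Give a multiface with $m$ elements the weight $x^m$. The multifaces with underlying set $G$ have total weight $(x/(1-x))^{|G|}$. A multiface lies in $\mathbb N^F$ if and only if its sum does. So Step 1 gives, as formal power series,
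$$\frac{h(\Gamma_F,x)}{(1-x)^{|F|}}
=\sum_{G\in\Gamma_F}\Big(\frac{x}{1-x}\Big)^{|G|}
=\sum_{\substack{a\in\mathbb N^F\\ r\text{ divides }|a|}}x^{|a|/r}
=\frac1{(1-x)^{|F|}}\sum_{c\in C\cap\mathbb N^F}x^{|c|/r}.$$
For the last equality, write $a=rb+c$ uniquely with $b\in\mathbb N^F$ and $c\in C\cap\mathbb N^F$, and sum over $b$.

Cancel the denominators and substitute in (1). A vector $c\in C$ receives the coefficient $\sum_{\operatorname{supp}(c)\subseteq F\subseteq V}(-1)^{n-|F|}$. This is $1$ if $c$ has no zero coordinate, and $0$ otherwise. With $C^+=C\cap\{1,\dots,r-1\}^n$, we get
$$\ell_V(\Gamma,x)=\sum_{c\in C^+}x^{|c|/r}=E_r\big((x+\dots+x^{r-1})^n\big).\tag{3}$$

**Step 3. The second equality.**

Take remainders in $\{0,\dots,r-1\}$. The formulas
$$c_i=(w_{i-1}-w_i)\bmod r,\qquad w_i=(-c_1-\dots-c_i)\bmod r$$
are inverse bijections between $\mathcal S(n,r)$ and $C^+$. Indeed, $c_i\neq0$ means $w_{i-1}\ne w_i$, and $r$ divides $|c|$ exactly when $w_n=0$.

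We have $c_i=w_{i-1}-w_i$ at a descent and $c_i=w_{i-1}-w_i+r$ at an ascent. Summing over $i$ gives $|c|=r\operatorname{asc}(w)$. Hence (3) equals $\sum_{w\in\mathcal S(n,r)}x^{\operatorname{asc}(w)}$. ∎

*Example.* Let $n=3$ and $r=4$. Step 1 splits $a=(5,1,2)$ as $(2,1,1)+(3,0,1)$. Its remainder vector is $c=(1,1,2)$. The corresponding word $(0,3,2,0)$ has $|c|/4=1$ ascent. The set $C^+$ consists of the rearrangements of $(1,1,2)$ and $(2,3,3)$, so $\ell_V=3x+3x^2$.

## 3. Proof of Theorem 2

We show that all words and good words are counted by one power series, under two different substitutions. Give a word $w$ the weight $x^{\operatorname{asc}(w)}y^{\operatorname{des}(w)}$.

A *block* is a nonempty Smirnov word in positive letters. Call a block $u$ *admissible* if the word $0u0$ is good. Suppose $u$ occurs inside a longer word, between two letters smaller than all letters of $u$. Then the double ascents and double descents within $u$ are the same as in $0u0$, and a partner of such a double ascent must lie within $u$. So these double ascents all have partners if and only if $u$ is admissible.

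Let $A_q$ be the total weight of all blocks on a given alphabet of $q$ positive letters, and $B_q$ that of the admissible ones. These are formal power series in $x,y$ that depend only on $q$, and $A_0=B_0=0$.

For $q\ge1$, let $c$ be the smallest letter of the alphabet. The one-letter block $c$ is admissible and has weight $1$. Every other block is uniquely of the form
$$v=[c]\;u_1\,c\,u_2\,c\cdots c\,u_k\;[c],\qquad k\ge1,$$
where the $u_i$ are blocks on the other $q-1$ letters and each bracketed letter is optional. The occurrences of $c$ behave as follows.

| Position of $c$ in $v$ | Factor in the weight of $v$ | Role in $0v0$ |
|---|---|---|
| first | $x$ | double ascent |
| last | $y$ | double descent |
| between two blocks | $xy$ | neither |

So $v$ is admissible exactly when all $u_i$ are admissible and an initial $c$, if present, is accompanied by a final $c$. Therefore
$$A_q=1+\frac{(1+x+y+xy)A_{q-1}}{1-xyA_{q-1}},\qquad
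B_q=1+\frac{(1+y+xy)B_{q-1}}{1-xyB_{q-1}}.$$
It follows that $A_q=\Phi_q(x+y,xy)$ and $B_q=\Phi_q(y,xy)$, where $\Phi_q(s,p)\in\mathbb Z[[s,p]]$ is defined by
$$\Phi_0=0,\qquad \Phi_q=1+\frac{(1+s+p)\Phi_{q-1}}{1-p\,\Phi_{q-1}}.$$

A Smirnov word on $\{0,\dots,r-1\}$ that starts and ends with $0$ is uniquely of the form $0\,u_1\,0\cdots u_k\,0$, with $k\ge0$ blocks $u_i$. It is good if and only if every $u_i$ is admissible. So all such words have total weight $1/(1-xyA_{r-1})$, and the good ones have total weight $1/(1-xyB_{r-1})$.

Write $1/(1-p\,\Phi_{r-1})=\sum_{i,j\ge0}g_{i,j}\,p^is^j$. Taking the terms of total degree $n$ in $x,y$ gives
$$\sum_{w\in\mathcal S(n,r)}x^{\operatorname{asc}(w)}y^{\operatorname{des}(w)}=\sum_{i=0}^{\lfloor n/2\rfloor} g_{i,n-2i}\,(xy)^i(x+y)^{n-2i},$$
$$\sum_{\substack{w\in\mathcal S(n,r)\\ w\text{ good}}}x^{\operatorname{asc}(w)}y^{\operatorname{des}(w)}=\sum_{i=0}^{\lfloor n/2\rfloor} g_{i,n-2i}\,x^iy^{n-i}.$$
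The second identity says that $g_{i,n-2i}=\xi_{n,r,i}$. Set $y=1$ in the first and apply Theorem 1. ∎

## 4. Proof of Theorem 3

By (1), coning preserves the $h$-polynomial, and suspension multiplies it by $1+x$. Both operations preserve flagness. We omit the argument $x$ below.

**Splitting a corner.** Let $T$ triangulate a geometric simplex with vertex set $U$, and let $m\in U$. Choose points $a,b$ outside the affine hull of $U$ whose midpoint is $m$. The simplex on $U'=(U\setminus\{m\})\cup\{a,b\}$ is the union of the two pyramids over $\operatorname{conv}(U)$ with apexes $a$ and $b$, which meet in their common base. So it is triangulated by the suspension $T'$ of $T$ with poles $a,b$.

For $F\subseteq U\setminus\{m\}$, the restrictions of $T'$ are:

* $T_F$, on $F$;
* a cone over $T_F$, on each of $F\cup\{a\}$ and $F\cup\{b\}$;
* the suspension of $T_{F\cup\{m\}}$, on $F\cup\{a,b\}$.

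Substituting in (1) gives
$$\begin{aligned}\ell_{U'}(T')&=\sum_{F\subseteq U\setminus\{m\}}(-1)^{|U|-1-|F|}\big((1+x)h(T_{F\cup\{m\}})-h(T_F)\big)\\
&=(1+x)\,\ell_U(T)+x\,\ell_{U\setminus\{m\}}(T_{U\setminus\{m\}}).\end{aligned}\tag{4}$$

**The case $n=6$.** Take a triangle with corners $1,2,3$, bisect the side $12$, and join an interior point to the four boundary vertices. This triangulation $W$ is a cone over a $4$-cycle, so it is flag. Put $z=1+x$. Then $h(W)=z^2$ and $h(W_{\{1,2\}})=z$, and every other restriction has $h$-polynomial $1$.

Split each corner $i$ in turn into $a_i,b_i$. The result is a flag triangulation $T$ of the $5$-simplex with $11$ vertices.

For a set $F$ of corners of this simplex, let $I=\{i: a_i,b_i\in F\}$. By the list above, $T_F$ arises from $W_I$ by $|I|$ suspensions and some conings. So $h(T_F)=z^{|I|}h(W_I)$. Now sum the signs in (1) over all $F$ with a given $I$. Each $i\notin I$ contributes the factor $1-1-1=-1$, according as $F\cap\{a_i,b_i\}$ is $\varnothing$, $\{a_i\}$ or $\{b_i\}$. Hence the local $h$-polynomial of $T$ is
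$$\begin{aligned}\sum_{I\subseteq\{1,2,3\}}(-1)^{3-|I|}z^{|I|}h(W_I)&=z^5-z^3-2z^2+3z-1\\&=x(1+5x+9x^2+5x^3+x^4).\end{aligned}$$
The quartic equals $(x^2+\tfrac52x+1)^2+\tfrac34x^2$, which is positive for all real $x$.

**The case $n>6$.** Suppose the latest split created the corners $a,b$, and split $a$ next. The restriction to the facet opposite $a$ has local $h$-polynomial $0$, because the terms for $F$ and $F\cup\{b\}$ in (1) cancel in pairs. By (4), the new split multiplies the local $h$-polynomial by $1+x$. It also preserves flagness, raises the dimension by one and adds two vertices. The theorem follows by induction. ∎

*Remark.* Problem 4.10 of [3] asks for the least dimension of such an example. In dimension at most three, local $h$-polynomials of flag triangulations have nonnegative $\gamma$-coefficients $\xi_i$ ([2]; see [3, Theorem 3.5(b)]). They are therefore of the form $0$, $\xi_1x$, $\xi_1x(1+x)$ or $x\big(\xi_1(1+x)^2+\xi_2x\big)$ with $\xi_i\ge0$, and so are real-rooted. Thus the least dimension is four or five. We do not decide dimension four.
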